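\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Mi}{\mathcal{M}}
\newcommand{\Be}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\title{Undecidability of cutoff resolvent estimates for obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm can decide, from polynomial inequalities defining an obstacle in $\R^n$, $n\ge4$, whether the cutoff resolvent obeys the nontrapping estimate, or whether it is polynomially bounded in a strip. Exponential decay of damped waves in bounded domains of $\R^3$ is also undecidable.
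\end{abstract}

\maketitle

\section{Introduction}

Let
\[
\Omega=\R^n\setminus\Ob,\qquad R(\lambda)=(-\Delta_\Omega-\lambda^2)^{-1},\qquad K(\lambda)=\|\chi R(\lambda)\chi\|_{L^2(\Omega)\to L^2(\Omega)},
\]
where $\Delta_\Omega$ is the Dirichlet Laplacian, $\chi\in C_0^\infty(\R^n)$ equals $1$ near the convex hull of $\Ob$, and $\chi R(\lambda)\chi$ is continued meromorphically from $\im\lambda>0$ across the positive axis \cite[Chapter 4]{dz}. Fix an integer $k\ge3$. Call $\Ob$ \emph{admissible} if it is the closure of a bounded open set with $C^k$ boundary, $\Omega$ is connected, and $\Ob$ is given by a finite Boolean combination of polynomial inequalities with integer coefficients. We ask whether one can tell from these inequalities if one of the three standard high energy estimates holds:
\begin{align}
K(\lambda)&\le C\lambda^{-1}, &&\lambda\ge C,\label{e:nt}\\
K(z)&\le |z|^C, &&\re z\ge C,\ \ |\im z|\le 1/C,\label{e:gap}\\
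K(\lambda)&\le C\lambda^{-1}\log\lambda, &&\lambda\ge C.\label{e:log}
\end{align}
Each is meant for every $\chi$, with $C$ depending on $\Ob$ and $\chi$. The first is the nontrapping estimate and the second is an essential spectral gap with polynomial bounds.

\begin{thm}
\textup{(a)} Let $n\ge4$. There is no algorithm which stops on every admissible obstacle in $\R^n$, answers yes whenever \eqref{e:nt} holds, and answers no whenever
\begin{equation}\label{e:big}
\max_{\Lambda\le\lambda\le\Lambda+2\pi}\lambda K(\lambda)\ge C^{-1}\log\Lambda\,\log\log\Lambda,\qquad \Lambda\ge C.
\end{equation}
In particular each of \eqref{e:nt}, \eqref{e:gap}, \eqref{e:log} is undecidable.

\textup{(b)} Let $D\subset\R^3$ be a bounded connected open set with $C^k$ boundary and let $a\ge0$ be a $C^k$ function, with $D$ and the graph of $a$ given by inequalities as above. It is undecidable whether the energy of solutions of
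\[
\partial_t^2v-\Delta v+a\,\partial_tv=0,\qquad v|_{\partial D}=0,
\]
decays exponentially, uniformly in the initial data.
\end{thm}

The size of $K$ is governed by the billiard trajectories in $\Omega$. For smooth obstacles \eqref{e:nt} holds when they all escape, by work of Vainberg \cite{va}, Morawetz--Ralston--Strauss \cite{mrs} and Melrose--Sj\"ostrand \cite{ms}, and trapping rules out uniform energy decay by work of Ralston \cite{ra}. The estimates \eqref{e:gap} and \eqref{e:log} survive many kinds of hyperbolic trapping: see Ikawa \cite{ik}, Burq \cite{b04} and Vacossin \cite{vac}. For damped waves the corresponding criterion is the geometric control condition of Bardos--Lebeau--Rauch \cite{blr}. Conditions such as convexity and star-shapedness can be tested on an admissible obstacle by Tarski's algorithm \cite{ta}. The Theorem shows that no condition which can be so tested characterizes any of the three estimates.

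It has long been known that a single ray can carry out a computation. Moore \cite{mo} and Reif--Tygar--Yoshida \cite{rty} showed this with flat and parabolic mirrors in $\R^3$. Recently Miranda--Ramos \cite{mr} did so with planar billiards, and asked whether such algorithmic barriers survive quantization. The Theorem gives an affirmative answer for the high energy estimates above. Undecidability of a spectral gap was proved by Cubitt--P\'erez-Garc\'ia--Wolf \cite{cpw} for spin systems in the thermodynamic limit, whereas here there is one particle and a compact scatterer. We do not settle the case of obstacles in dimensions two and three, and we do not treat the bare absence of poles in a strip, without the bound in \eqref{e:gap}.

The difficulty is that a resolvent estimate involves all rays at once. Besides the ray which computes there are rays with other positions and directions, and nothing absorbs them; two separate mirrors, thickened into bodies, already trap the shortest segment between them. We deal with positions by using the immortality problem of Hooper \cite{ho}, in the reversible form due to Kari--Ollinger \cite{ko}; see \cite{bbkpt} for its use in the stability of piecewise affine maps. We deal with directions by focusing the light on a mirror which consists of one point. Finally we use the extra dimensions to make the rest of the boundary act as an absorber, by tilting it so that any ray it deflects escapes. The monotonicity behind this last step is that of the multiplier used by Chandler-Wilde--Spence--Gibbs--Smyshlyaev \cite{csgs}, and a related use of degenerate convexity to prescribe trapped geodesics appears in Bangert--R\"ottgen \cite{br}.

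\section{Proof of Theorem}

A \emph{machine} has a finite set of states, which we take to be positive integers, an alphabet $\{0,\dots,p\}$ with $p\ge1$, and finitely many instructions. A configuration is a state $s$ together with an arbitrary tape $(c_i)_{i\in\mathbb Z}$, indexed so that the head is at $0$. A write instruction applies when $(s,c_0)$ has a given value and replaces it by another. A move instruction applies when $s$ has a given value, replaces it by another, and moves the head one cell in a given direction. All machines are reversible: distinct instructions have disjoint domains and disjoint ranges. A \emph{run} of length $N$ consists of $N$ consecutive steps, starting from any configuration. Consider the conditions
\begin{gather}
\text{the lengths of runs are bounded},\label{e:mortal}\\
\begin{gathered}
\text{there are runs of every length, and}\\
\text{each run of length $N\ge2$ visits at most $CN/\log N$ cells.}
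\end{gathered}\label{e:slow}
\end{gather}
By compactness \eqref{e:mortal} says that there is no infinite run, and the theorem of Kari--Ollinger \cite{ko} is that this is undecidable for reversible machines.

We first deduce that no algorithm separates \eqref{e:mortal} from \eqref{e:slow}. We then compute from each machine an admissible obstacle for which \eqref{e:mortal} $\Longrightarrow$ \eqref{e:nt} and \eqref{e:slow} $\Longrightarrow$ \eqref{e:big}. Together with the known implications \eqref{e:nt} $\Longrightarrow$ \eqref{e:gap} $\Longrightarrow$ \eqref{e:log}, this gives (a), since \eqref{e:log} and \eqref{e:big} are incompatible. Unmarked norms are $L^2$ norms. Constants $C$ may depend on the machine and on $\chi$, but not on the frequency or on the run.

\begin{proof}[Proof that no algorithm separates \eqref{e:mortal} from \eqref{e:slow}]
We use crossing sequences, as in Hartmanis \cite{ha} and Jeandel \cite{je}. Given a run and a boundary between two adjacent cells, list the states entered at the successive crossings of that boundary. Call the run \emph{repetitive} if two boundaries on the same side of the starting cell have the same nonempty list.

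In that case, cut one copy of the run at the farther boundary and keep what happens on the side of the starting cell. Cut a second copy at the nearer boundary and keep what happens on the other side. Since the lists agree, these pieces alternate to form a run on a tape in which the block between the boundaries is doubled. The new run is longer and again repetitive, so \eqref{e:mortal} fails.

If a run of length $N$ visits $W$ cells and is not repetitive, it has at least $(W-1)/2$ distinct lists, of total length at most $N$. At most $\sqrt W$ of them have length less than $C^{-1}\log W$. Hence $W\log W\le CN$, and $W\le CN/\log N$. So every machine satisfies \eqref{e:mortal}, or satisfies \eqref{e:slow}, or has a repetitive run.

Suppose an algorithm always stops, and answers yes under \eqref{e:mortal} and no under \eqref{e:slow}. If it answers no, \eqref{e:mortal} fails. If it answers yes, inspect the runs of length $N=1,2,\dots$ until there are none or a repetitive one appears. Each inspection is finite, and one of the two events must occur. This decides \eqref{e:mortal}, contrary to \cite{ko}.
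\end{proof}

To construct the obstacle, we begin by coding the machine as a piecewise affine map, following Moore \cite{mo}. Put $h_c(r)=(2c+r)/(2p+1)$. The intervals $h_c([0,1])$, $0\le c\le p$, are disjoint and lie in $[0,1]$. A write instruction $(s,c)\mapsto(s',c')$, a right move $s\mapsto s'$, and a left move $s\mapsto s'$ give respectively the maps
\begin{align*}
(2s+h_c(r),r')&\mapsto(2s'+h_{c'}(r),r'),\\
(2s+h_c(r),r')&\mapsto(2s'+r,h_c(r')),\\
(2s+r,h_c(r'))&\mapsto(2s'+h_c(r),r'),
\end{align*}
where $r,r'\in[0,1]$, and a move contributes one map for each $c$. By reversibility the domains are disjoint rectangles, and so are the ranges. Let $T$ be the union of these maps. Prescribing a state and finitely many cells around the head corresponds to a \emph{basic} rectangle
\[
\bigl(2s+h_{c_0}\circ\dots\circ h_{c_i}([0,1])\bigr)\times h_{c_{-1}}\circ\dots\circ h_{c_{-i'}}([0,1]),
\]
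where either word may be empty. Nonempty intersections of basic rectangles are basic, and each branch of $T$ or $T^{-1}$ takes basic rectangles in its domain to basic rectangles. So the points with a given finite itinerary form an empty set or a basic rectangle. It follows that $T^N$ has nonempty domain exactly when there is a run of length $N$.

Extend $T$ by $T(-w)=-T(w)$, and conjugate it by a dilation with a small rational factor $\eps$. Keeping the name $T$, we now have branches
\[
T\colon Q_j\to Q_j',\qquad T(w)=L_jw+w^j,\qquad j=1,\dots,J.
\]
The closed rectangles $Q_j$ are disjoint, as are the $Q_j'$, and all lie in a square $Q=-Q$ of side $O(\eps)$. The matrices $L_j$ are diagonal, positive, of determinant $1$ and independent of $\eps$, and $w^j=O(\eps)$. Note that $(-T)^N=(-1)^NT^N$.

Next we realize $-T$ by mirrors in $\R^3$. In the plane $x_3=0$ take the vertices
\begin{gather*}
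O=(0,0),\qquad P=(0,1),\qquad P'=(1,0),\qquad V_j^1=(2j,1),\qquad V_j^2=(2j,2j),\\
V_j^3=(2j+1,2j),\qquad V_j^4=(2j+1,2j+1),\qquad V_j^5=(1,2j+1),
\end{gather*}
and let $\Gamma$ be the union of the closed polygons
\begin{equation}\label{e:loop}
O\to P\to V_j^1\to V_j^2\to V_j^3\to V_j^4\to V_j^5\to P'\to O.
\end{equation}
Their edges are alternately vertical (parallel to $e_2$) and horizontal (parallel to $e_1$). We put a mirror near each vertex, and give it the name of the vertex. The line $\{(x_1,1+w_1,w_2):x_1\in\R\}$, directed by $e_1$, is said to have \emph{label} $w$.

The mirror $P$ is the part of the paraboloid $|x|=1+x_1$ met by the lines with labels in $Q$. Any ray from the origin which hits $P$ leaves in the direction $e_1$. The mirror $P'$ is the image of $P$ under $\varrho(x)=(x_2,x_1,-x_3)$. The mirror $O$ is the single point $0$, with reflecting plane $x_1+x_2=0$. Reflection in this plane is $-\varrho$. Thus, for $w\in Q$, a ray coming down the line $\{(1+w_1,x_2,-w_2):x_2\in\R\}$ is reflected by $P'$, $O$, $P$ in turn, and leaves with label $w$.

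The mirrors $V_j^1$ and $V_j^2$ form a periscope in the sense of Plakhov--Tabachnikov--Treschev \cite{ptt}. Put
\[
\ell=2j-1,\qquad v=L_jw+w^j,\qquad d=(\ell,0)+v-w.
\]
Since $L_j$ is symmetric, there is a quadratic polynomial $\mu(w)$ with $\mu(0)=2j$ and $\nabla\mu=d/\ell$. Then $\tilde\mu=\mu+(|d|^2-\ell^2)/(2\ell)$ is a quadratic polynomial in $v$ with $\nabla_v\tilde\mu=d/\ell$. The two mirrors consist of the points
\begin{equation}\label{e:peri}
(\mu,\,1+w_1,\,w_2)\qquad\text{and}\qquad(\tilde\mu,\,2j+v_1,\,v_2),\qquad w\in Q_j.
\end{equation}
The vector joining these points is $(\tilde\mu-\mu,d)$ and has length $\tilde\mu-\mu+\ell$. So its direction differs from $e_1$ by a multiple of $(-\ell,d)$, which is normal to both mirrors. The ray with label $w\in Q_j$ therefore passes through both points and leaves in the direction $e_1$.

The mirrors $V_j^3$, $V_j^4$, $V_j^5$ are the parts of the planes
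\[
x_1-x_2=1,\qquad x_1+x_2=4j+2,\qquad x_2-x_1=2j
\]
which these rays hit next. After these reflections the ray comes down the line $x_1=1-v_1$, $x_3=v_2$. Hence one circuit of \eqref{e:loop} changes the label from $w$ to $-T(w)$. The distance traveled between two passages through a fixed cross section $x_1=\text{const}$ after $P$ is $8j+4$, independently of $w$ and $\eps$.

Fix a rational $\delta\in(0,1/20)$ so small that any segment which joins two vertices, and is neither horizontal nor vertical, leaves the $2\delta$-neighborhood of $\Gamma$. Each mirror $V$ lies in the zero set of a polynomial $G_V$ of degree at most two, whose gradient points to the reflecting side. Let $\nu$ be the unit vector in the direction of this gradient. As $\eps\to0$ the mirror shrinks to its vertex, and $\nu$ tends to the unit bisector $\nu_V$ of the right angle of \eqref{e:loop} there. Fix $\eps$ so small that:
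\begin{itemize}
\item[(i)] each mirror $V$ lies in a ball of radius less than $\delta/10$ about its vertex, throughout which $\nabla G_V$ is nonzero and within one degree of $\nu_V$;
\item[(ii)] the affine parametrization of the segments joining the points \eqref{e:peri} is an embedding of $Q_j\times[0,1]$.
\end{itemize}
The second condition holds for small $\eps$ because, at $\eps=0$ and parameter $\tau\in[0,1]$, the derivative of $(x_1,x_3)$ in $w$ is the invertible matrix $(1-\tau)I+\tau L_j$.

Let $\Mi$ be the union of the mirrors. Let $\Be$ be the union of the closed segments described above: those from $P$ around to $P'$ for $w\in\bigcup Q_j$, and those joining $0$ to $P$ and to $P'$. Both sets are compact and semialgebraic, and $\Be$ is connected. Each segment meets $\Mi$ only at its endpoints. Indeed, by (i) it meets each of its two end mirrors only once. The only other mirrors it can approach are the $V_i^1$ or $V_i^5$ with $i<j$, and it misses these because $Q_i\cap Q_j=Q_i'\cap Q_j'=\varnothing$. By (i) and compactness, $G_V>0$ on $\Be\setminus\Mi$ in a neighborhood of $V$.

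Choose semialgebraic $C^k$ functions $g$, $b$ on $\R^3$ such that
\begin{equation}\label{e:gb}
\begin{gathered}
-1\le g\le1/2,\qquad g=G_V\text{ near each mirror }V,\qquad g>0\text{ on }\Be\setminus\Mi,\\
0\le b\le1,\qquad b^{-1}(0)=\Mi,\qquad b=|x|^4\text{ near }0,\\
g=-1\text{ and }b=1\text{ outside the $\delta$-neighborhood of }\Gamma.
\end{gathered}
\end{equation}
These exist because every closed semialgebraic set is the zero set of a semialgebraic $C^k$ function \cite{dm}, which also provides cutoffs. For $g$, patch the $G_V$ with the constant $1/2$ near $\Be$ and with $-1$ farther away. Note that $\nabla b=0$ on $\Mi$. Put
\[
D_\sigma=\{x\in\R^3:g(x)+\sigma b(x)>0\},\qquad 0\le\sigma\le1/2.
\]

Now write $X=(x,y)\in\R^3\times\R^{n-3}$. Take an integer $\rho$ such that $|x|<\rho-1$ on $\Gamma$, put $\psi(\sigma)=(\sigma-\frac12)_+^{k+1}-(-\sigma)_+^{k+1}$, and define
\begin{equation}\label{e:obst}
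\Ob=\{F\le0\},\qquad F=g(x)+\sigma b(x)+\psi(\sigma)+(|x|^2-\rho^2)_+^{k+1},\qquad\sigma=|y|^2-1.
\end{equation}
This set is compact, and
\begin{equation}\label{e:mono}
y\cdot\nabla_yF=2|y|^2\bigl(b(x)+\psi'(\sigma)\bigr)\ge0.
\end{equation}
So every point of $\Omega$ can be joined to infinity by increasing $|y|$, and $\Omega$ is connected. On $\{F=0\}$, equality holds in \eqref{e:mono} in just two cases. Either $y=0$, and then $(|x|^2-\rho^2)_+^{k+1}=3$ and $\nabla F$ is a positive multiple of $(x,0)$. Or $x$ lies on a mirror $V$ and $0\le\sigma\le1/2$, and then $\nabla F=(\nabla G_V,0)$. Thus $\nabla F\ne0$ on $\{F=0\}$, and the boundary is $C^k$.

All the conditions imposed on $\delta$, $\eps$, $g$, $b$ are first order statements about the real field. By Tarski's theorem \cite{ta} they can be met using only real algebraic parameters, and hence with integer coefficients, and any candidate can be tested. Enumerating candidates, we compute an admissible obstacle from the machine.

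It remains to study its rays and its resolvent. By a \emph{ray} in a domain with $C^k$ boundary and inward unit normal $\nu$ we mean a Lipschitz curve in the closure such that
\begin{equation}\label{e:ray}
|\dot X|=1\ \text{ a.e.},\qquad \ddot X=\nu(X)\,m,
\end{equation}
where $m\ge0$ is a measure carried by the times when $X$ is on the boundary. At a transversal impact this is the usual law of reflection. Generalized geodesics are rays. Indeed, off a countable set of transversal reflections their velocity is differentiable, with derivative zero or a bounded positive multiple of $\nu$. So its components in directions close to $\nu$ are locally monotone, with no singular continuous part.

Rays in a bounded set form a compact family. To see this, take a smooth vector field $Z$ with $Z\cdot\nu\ge1$ on the boundary. Then $(Z(X)\cdot\dot X)'\ge m-C$, so $m$ and the variation of $\dot X$ are locally uniformly bounded, and \eqref{e:ray} passes to the limit along a subsequence. The property of the mirrors which we need is:
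\begin{equation}\label{e:noray}
\begin{gathered}
\text{for $0\le\sigma\le1/2$, no curve $x\colon\R\to\{g+\sigma b\ge0\}$}\\
\text{satisfies \eqref{e:ray} with $m$ carried by $x^{-1}(\Mi)$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof that \eqref{e:mortal} $\Longrightarrow$ \eqref{e:noray}]
Suppose $x$ is such a curve. It stays in the $\delta$-neighborhood of $\Gamma$, and it is straight away from $\Mi$. If it met at most one mirror $V$ before some time, then $\nu_V\cdot\ddot x\ge m/2$ would make $m$ finite on that half line. Then $\dot x$ would tend to a unit vector as $t\to-\infty$, which is impossible for a bounded curve. So at arbitrarily early times $x$ follows a segment from one mirror to a different one.

By the choice of $\delta$, the vertices at the ends of such a segment lie on a common horizontal or vertical line. By (i) the segment is within one degree of that direction, and is transversal to both mirrors. It must lie on the reflecting side at both ends. This excludes the pairs $V_i^1,V_j^1$ and $V_i^5,V_j^5$, whose limiting normals are equal. The remaining pairs are exactly the edges in \eqref{e:loop}.

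At the end of the segment the curve is reflected through a right angle, up to an error of a few degrees. By (i) the next mirror it meets is a different one, and it must meet one because it is bounded. By induction, the whole curve follows edges of \eqref{e:loop}, alternately horizontal and vertical. At each vertex all incoming edges of \eqref{e:loop} are of one of these two types and all outgoing edges are of the other. So, after reversing time if necessary, the curve follows the arrows in \eqref{e:loop}, and every eighth reflection takes place at the origin.

Having left the origin, the curve leaves $P$ exactly in the direction $e_1$, with some label $w$. It next meets some $V_j^1$, so $w\in Q_j$, and after one circuit its label is $-T(w)$. Thus $-T$ has an infinite orbit, and \eqref{e:mortal} fails.
\end{proof}

\begin{proof}[Proof that \eqref{e:noray} $\Longrightarrow$ \eqref{e:nt}]
Suppose $X=(x,y)$ is a bounded ray in $\overline\Omega$, defined for all times. With $\nu=(\nu_x,\nu_y)=\nabla F/|\nabla F|$, \eqref{e:mono} gives
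\[
\tfrac12(|y|^2)''=|\dot y|^2+(y\cdot\nu_y)\,m\ge0.
\]
A bounded convex function on $\R$ is constant. Hence $y$ is constant, and $m$ is carried by the times when equality holds in \eqref{e:mono}. If $y=0$ then $\frac12(|x|^2)''\ge1$, which is impossible. If $y\ne0$ then, since $m\ne0$, we have $0\le\sigma\le1/2$ and $m$ is carried by $x^{-1}(\Mi)$. The curve meets $\Mi$ and cannot cross $|x|=\rho$, where $F<0$. So $g+\sigma b\ge0$ along it, contrary to \eqref{e:noray}. By compactness, the time for which a ray can stay in a given ball is bounded.

We use the geometric control theorem in the following form, due to Burq \cite{b97} (see also Burq--Dehman--Le Rousseau \cite{bdl}). Let $U$ be a bounded connected open set with $C^3$ boundary and let $\omega$ be relatively open in $\overline U$. If all generalized geodesics of some fixed length meet $\omega$, then for some $t_0$ all solutions of the Dirichlet wave equation in $U$ satisfy
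\begin{equation}\label{e:obs}
\|\nabla v(0)\|^2+\|\partial_tv(0)\|^2\le C\int_0^{t_0}\|\partial_tv\|_{L^2(\omega)}^2\,dt.
\end{equation}
Applying this to $e^{i\lambda t}v(X)$, with Duhamel's formula, gives
\begin{equation}\label{e:haut}
\|v\|\le C\lambda^{-1}\|(\Delta+\lambda^2)v\|+C\|v\|_{L^2(\omega)},\qquad v\in H^2(U)\cap H_0^1(U),\quad\lambda\ge1.
\end{equation}
Let $r=|X|$ and take $r_0\ge1$ with $\supp\chi\subset\{r<r_0\}$. By the previous paragraph we may take $U=\Omega\cap\{r<r_0+3\}$ and $\omega=\{r_0+2<r\le r_0+3\}$. Put $U'=\Omega\cap\{r<r_0+2\}$.

Let $u=R(\lambda)f$, where $f$ is supported in $\{r<r_0\}$. To estimate $u$ on $\omega$ we use the Morawetz identity
\begin{multline*}
\dv\Bigl(\re\bigl((Z\cdot\nabla\bar u+\tfrac12\bar u\dv Z)\nabla u\bigr)+\tfrac12(\lambda^2|u|^2-|\nabla u|^2)Z-\tfrac14|u|^2\nabla\dv Z\Bigr)\\
=\re\sum_{i,j}\partial_iZ_j\,\partial_iu\,\partial_j\bar u-\tfrac14|u|^2\Delta\dv Z,
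\end{multline*}
with $Z=\theta(r)X/r$, where $\theta$ is smooth and nondecreasing, $\theta=0$ for $r\le r_0$, and $\theta=1-1/r$ for $r\ge r_0+1$. Since $u$ is outgoing, the flux at infinity is $\lambda|\im\langle f,u\rangle|$. Therefore
\[
\int_{r>r_0+1}r^{-2}|\nabla u|^2\le C\lambda\|f\|\|u\|_{L^2(U')}+C\int_{r>r_0}r^{-3}|u|^2.
\]
Pairing the equation with $r^{-2}\bar u$ times a cutoff gives
\[
\lambda^2\int_{r>r_0+2}r^{-2}|u|^2\le C\int_{r>r_0+1}r^{-2}\bigl(|\nabla u|^2+|u|^2\bigr).
\]
For large $\lambda$ these two inequalities imply
\[
\|u\|_{L^2(\omega)}^2+\lambda^{-2}\|\nabla u\|_{L^2(\omega)}^2\le C\lambda^{-1}\|f\|\|u\|_{L^2(U')}+C\lambda^{-2}\|u\|_{L^2(U')}^2.
\]
Apply \eqref{e:haut} to $u$ times a cutoff which is $1$ on $U'$ and vanishes near $r=r_0+3$. With the last estimate this gives $\|u\|_{L^2(U')}\le C\lambda^{-1}\|f\|$ for large $\lambda$.
\end{proof}

For the lower bound we turn runs into quasimodes. Put $\|\varphi\|_\lambda=\|\varphi\|+\lambda^{-1}\|\nabla\varphi\|$, and for a distribution $f$ on $\R^3$ let
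\[
\|f\|_*=\sup\bigl\{|\langle f,\varphi\rangle|:\varphi\in C_0^\infty(D_{1/2}),\ \|\varphi\|_\lambda\le1\bigr\}.
\]
We claim that if a run of length $N\ge3$ visits $W$ cells, then for each $\Lambda\ge1$ there are $\lambda\in[\Lambda,\Lambda+2\pi]$ and $u\in H_0^1(D_0)$ with
\begin{equation}\label{e:quasi}
\|u\|=1,\qquad\|(\Delta+\lambda^2)u\|_*\le C\lambda/N+NC^W.
\end{equation}

\begin{proof}[Proof of \eqref{e:quasi}]
We first follow a wave around one circuit. Take $\kappa\in C^\infty(\R)$ with $\kappa=0$ on $(-\infty,1/4]$ and $\kappa=1$ on $[1/2,\infty)$. For a function $\alpha$ of the label $w=(x_2-1,x_3)$, put
\[
S\alpha=\bigl(2i\lambda\kappa'(x_1)+\kappa''(x_1)\bigr)e^{i\lambda x_1}\alpha(w),\qquad\text{so that}\quad\|S\alpha\|\le C\lambda\|\alpha\|.
\]
Let $\alpha$ be smooth and supported in the interior of $Q_j$, and suppose $-T$ maps its support into the interior of some $Q_{j'}$.

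Start with $\kappa(x_1)e^{i\lambda x_1}\alpha(w)$ on the segments from $P$ to $V_j^1$. On each following family of segments take a wave $e^{i\lambda\phi}q$. Here $\phi$ is the accumulated length, and $q$ solves $2\nabla\phi\cdot\nabla q+q\Delta\phi=0$, with initial values chosen so that the incident and reflected waves cancel on the mirror. The families are parallel, or radial about $0$, or as in (ii). So $\phi$ is smooth away from $0$, and by the law of reflection $\nabla\phi$ is the unit tangent to the segments. Thus $(\Delta+\lambda^2)(e^{i\lambda\phi}q)=e^{i\lambda\phi}\Delta q$.

Up to a constant phase, the wave arriving from $P'$ is $e^{-i\lambda|x|}A(\hat x)/|x|$, where $\hat x=x/|x|$ and $A\in C^\infty(S^2)$ is supported near $e_1$. We continue it toward $P$ by $e^{i\lambda|x|}A(\varrho\hat x)/|x|$. The transport equation conserves flux and $\det L_j=1$, so the wave leaves $P$ as
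\[
e^{i\lambda(x_1+8j+4)}\alpha'(w),\qquad\alpha'=\pm\alpha\circ(-T)^{-1}.
\]
We end it by multiplying by $1-\kappa(x_1)$.

Near $0$ we replace the two spherical waves by an exact solution. Put
\[
H(x)=\frac{\lambda}{2\pi i}\int_{S^2}\bigl(e^{-i\lambda\eta\cdot x}-e^{i\lambda\eta\cdot\varrho x}\bigr)A(\eta)\,d\eta.
\]
Then $(\Delta+\lambda^2)H=0$, and $H=0$ on the plane $\Pi=\{x_1+x_2=0\}$. For $x_1+x_2>0$, stationary phase gives
\begin{equation}\label{e:focus}
\Bigl|H(x)-\frac{e^{-i\lambda|x|}A(\hat x)+e^{i\lambda|x|}A(\varrho\hat x)}{|x|}\Bigr|\le\frac{C\|\alpha\|_{C^e}}{\lambda|x|^2},
\end{equation}
where $e\ge4$ is a fixed integer. On a fixed shell about $0$, the gradient of this difference is $O(\|\alpha\|_{C^e})$. Take $\chi_0\in C_0^\infty(\R^3)$, equal to $1$ near $0$ and supported well inside a small ball where $g=x_1+x_2$ and $b=|x|^4$. On $x_1+x_2>0$, use $\chi_0H$ plus $1-\chi_0$ times the spherical waves.

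Let $v$ be the sum of all these pieces, each extended by zero. It is Lipschitz and vanishes outside $D_0$, so $v\in H_0^1(D_0)$. We claim that
\begin{equation}\label{e:one}
\bigl\|(\Delta+\lambda^2)v-S\alpha+e^{i\lambda(8j+4)}S\alpha'\bigr\|_*\le C\|\alpha\|_{C^e}.
\end{equation}
The terms $e^{i\lambda\phi}\Delta q$ obey this bound in $L^2$, and by \eqref{e:focus} and its gradient version so does the commutator with $\chi_0$. The jumps of the normal derivative on the mirrors do not contribute, because $\Mi\cap D_{1/2}=\varnothing$. What remains is the layer $\chi_0\partial_\nu H$ on $\Pi$. For $x\in\Pi\setminus\{0\}$ the phases defining $H$ have no stationary point on $\supp A$, so
\[
|\nabla H(x)|\le C\lambda^2(1+\lambda|x|)^{-4}\|\alpha\|_{C^e},\qquad
\bigl\||x|^2\nabla H\bigr\|_{L^2(\Pi)}\le C\lambda^{-1}\|\alpha\|_{C^e}.
\]
For $x\in\Pi\cap\supp\chi_0$, the point $x-|x|^4\nu_O$ lies outside $D_{1/2}$. Integrating from that point and using the Cauchy--Schwarz inequality, we get
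\[
\bigl\||x|^{-2}\chi_0\varphi\bigr\|_{L^2(\Pi)}\le C\|\nabla\varphi\|\le C\lambda\|\varphi\|_\lambda,\qquad\varphi\in C_0^\infty(D_{1/2}).
\]
This proves \eqref{e:one}.

Now take the basic rectangle, scaled by $\eps$, which prescribes the initial state of the run and the initial contents of the $W$ visited cells. Its images under $(-T)^l$, $0\le l<N$, lie in rectangles $Q_{j_l}$ and have sides at least $\eps(2p+1)^{-W}$. Let $\alpha_0$ be a fixed bump function, transplanted affinely into its interior and normalized in $L^2$, and let $\alpha_{l+1}=\alpha_l'$. Then $\|\alpha_l\|=1$ and $\|\alpha_l\|_{C^e}\le C^W$. For $1\le l\le N-2$ let $v_l$ be the wave built from $\alpha_l$. Put
\[
\tau_l=\sum_{i<l}(8j_i+4),\qquad\beta_l=\min(l,N-1-l),\qquad\tilde u=\sum_{l=1}^{N-2}\beta_le^{i\lambda\tau_l}v_l,
\]
and
\[
I_1(\lambda)=\Bigl\|\sum_{l=1}^{N-2}\beta_le^{i\lambda\tau_l}\alpha_l\Bigr\|,\qquad
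I_2(\lambda)=\Bigl\|\sum_{l=1}^{N-1}(\beta_l-\beta_{l-1})e^{i\lambda\tau_l}\alpha_l\Bigr\|.
\]
In the region $1/2<x_1<3/4$, $|x_2-1|<1/4$ we have $v_l=e^{i\lambda x_1}\alpha_l$. From this and \eqref{e:one},
\[
\|\tilde u\|\ge I_1(\lambda)/2,\qquad\|(\Delta+\lambda^2)\tilde u\|_*\le C\lambda I_2(\lambda)+N^2C^W.
\]
The $\tau_l$ are distinct integers. So on $[\Lambda,\Lambda+2\pi]$ the mean of $I_1^2$ is $\sum\beta_l^2\ge N^3/C$, and the mean of $I_2^2$ is at most $N$. Hence $I_1\ge N(I_2+1)/C$ at some $\lambda$ in this interval, and there $u=\tilde u/\|\tilde u\|$ satisfies \eqref{e:quasi}.
\end{proof}

\begin{proof}[Proof that \eqref{e:slow} $\Longrightarrow$ \eqref{e:big}]
Take $N=\lfloor c\log\Lambda\log\log\Lambda\rfloor$. If $c>0$ is small and $\Lambda$ is large, \eqref{e:slow} gives $C^W\le\Lambda^{1/2}$, so the right side of \eqref{e:quasi} is at most $C\lambda/N$. Let $\zeta(y)$ be smooth, supported in $1<|y|^2<3/2$, with $\|\zeta\|=1$, and put $u_1=u(x)\zeta(y)$. For such $y$, the part of the slice of $\Omega$ with $|x|\le\rho$ is $D_\sigma$, and $D_0\subset D_\sigma\subset D_{1/2}$. So $u_1\in H_0^1(\Omega)$, and its support lies in the convex hull of $\Ob$. Integrating \eqref{e:quasi} in $y$ and using $\|u\Delta\zeta\|\le C$, we obtain
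\[
\Bigl|\int_\Omega\nabla u_1\cdot\nabla\varphi-\lambda^2u_1\varphi\Bigr|\le\frac{C\lambda}N\|\varphi\|_\lambda,\qquad\varphi\in H_0^1(\Omega).
\]
Let $\chi_1\in C_0^\infty(\R^n)$ equal $1$ near the convex hull of $\Ob$, with $\chi=1$ near $\supp\chi_1$. Choose $\varphi=\chi_1R(\lambda)\bar u_1$. The left side is then $\|u_1\|^2=1$, and integration by parts gives $\|\varphi\|_\lambda\le C(K(\lambda)+\lambda^{-2})$. Thus $\lambda K(\lambda)\ge N/C$.
\end{proof}

\begin{proof}[Proof that \eqref{e:nt} $\Longrightarrow$ \eqref{e:gap} $\Longrightarrow$ \eqref{e:log}]
For the first implication see Datchev \cite{da} and Vodev \cite{vo}, and for the second see Burq \cite{b04}. We recall the arguments, to make clear that they need no further smoothness of the boundary. With $\chi_1$ as above and $R_0$ the free resolvent, Vodev's identity reads
\begin{multline*}
R(z)-R(\lambda)=(z^2-\lambda^2)R(z)\chi_1(2-\chi_1)R(\lambda)\\
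+\bigl(1-\chi_1-R(z)[\Delta,\chi_1]\bigr)\bigl(R_0(z)-R_0(\lambda)\bigr)\bigl(1-\chi_1+[\Delta,\chi_1]R(\lambda)\bigr).
\end{multline*}
Multiply by $\chi$ on both sides, and let $\lambda$ be large and real and $|z-\lambda|\le1$. We have $\|\chi(R_0(z)-R_0(\lambda))\chi\|\le C|z-\lambda|/\lambda$. Interior estimates bound $[\Delta,\chi_1]R(z)\chi$ and its transpose by $C(1+\lambda K(z))$. So \eqref{e:nt} gives
\[
\lambda K(z)\le C+C|z-\lambda|\bigl(1+\lambda K(z)\bigr)
\]
away from poles. For $|z-\lambda|$ small this bounds $\lambda K(z)$, which also excludes poles and proves \eqref{e:gap}.

Given \eqref{e:gap} on the strip $|\im z|\le\gamma$, apply the maximum principle to
\[
e^{-(z-\lambda)^2-iC'(z-\lambda)\log\lambda}\chi R(z)\chi,\qquad|\re z-\lambda|\le\lambda/2,\quad-\gamma\le\im z\le1/\log\lambda.
\]
If $C'$ is large, its norm is $O(\lambda^{-1})$ on the bottom and the sides. On the top it is $O(\lambda^{-1}\log\lambda)$ by self-adjointness. Taking $z=\lambda$ gives \eqref{e:log}, and completes the proof of (a).
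\end{proof}

\begin{proof}[Proof of \textup{(b)}]
The semialgebraic function $g/b$ has finitely many critical values on $\{b>0\}$, and $\nabla(g+\sigma b)\ne0$ on $\Mi$. So we can compute a rational $\sigma\in(0,1/2)$ for which $0$ is a regular value of $g+\sigma b$. The connected set $\Be$ lies in the closure of one component $D$ of $D_\sigma$. Let $a\ge0$ be a semialgebraic $C^k$ function with zero set $\Be$. As before, $D$ and $a$ can be computed from the machine. It suffices to show that the energy decays exponentially exactly when \eqref{e:mortal} holds.

Suppose \eqref{e:mortal} holds. A ray of $D$ which stays in $\Be$ meets $\partial D$ only in $\Mi$, so by \eqref{e:noray} no ray stays in $\Be$ for all time. By compactness there is $c>0$ such that all rays of length $1/c$ meet $\{a>c\}$. Then \eqref{e:obs} holds with $U=D$ and $\omega=\overline D\cap\{a>c\}$. By Haraux \cite{har}, this estimate for the undamped equation implies exponential decay for the damped one.

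Conversely, exponential decay bounds the resolvent of the generator on the imaginary axis. So $(-\Delta-\lambda^2+i\lambda a)^{-1}$ has norm $O(\lambda^{-1})$ from $L^2(D)$ to $H_0^1(D)$ with the norm $\|\cdot\|_\lambda$. By duality,
\[
\|u\|\le C\lambda^{-1}\|(\Delta+\lambda^2)u\|_*+C\|au\|,\qquad u\in H_0^1(D),\quad\lambda\ge1.
\]
Fix a run of length $N\ge3$, insert the function $u$ from \eqref{e:quasi}, and let $\Lambda\to\infty$. Outside $\Be$ only the error in \eqref{e:focus} contributes to $u$, and $a=O(|x|^2)$, so $\|au\|\to0$. We obtain $1\le C/N$, which is \eqref{e:mortal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{br} V. Bangert and N. R\"ottgen, Isoperimetric inequalities for minimal submanifolds in Riemannian manifolds: a counterexample in higher codimension, \emph{Calc. Var. Partial Differential Equations} 45 (2012), 455--466.

\bibitem{blr} C. Bardos, G. Lebeau and J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, \emph{SIAM J. Control Optim.} 30 (1992), 1024--1065.

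\bibitem{bbkpt} V. Blondel, O. Bournez, P. Koiran, C. Papadimitriou and J. Tsitsiklis, Deciding stability and mortality of piecewise affine dynamical systems, \emph{Theoret. Comput. Sci.} 255 (2001), 687--696.

\bibitem{b97} N. Burq, Contr\^ole de l'\'equation des ondes dans des ouverts peu r\'eguliers, \emph{Asymptot. Anal.} 14 (1997), 157--191.

\bibitem{b04} N. Burq, Smoothing effect for Schr\"odinger boundary value problems, \emph{Duke Math. J.} 123 (2004), 403--427.

\bibitem{bdl} N. Burq, B. Dehman and J. Le Rousseau, Measure and continuous vector field at a boundary I: propagation equations and wave observability, arXiv:2407.02255.

\bibitem{csgs} S. N. Chandler-Wilde, E. A. Spence, A. Gibbs and V. P. Smyshlyaev, High-frequency bounds for the Helmholtz equation under parabolic trapping and applications in numerical analysis, \emph{SIAM J. Math. Anal.} 52 (2020), 845--893.

\bibitem{cpw} T. Cubitt, D. P\'erez-Garc\'ia and M. Wolf, Undecidability of the spectral gap, \emph{Nature} 528 (2015), 207--211.

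\bibitem{da} K. Datchev, Extending cutoff resolvent estimates via propagation of singularities, \emph{Comm. Partial Differential Equations} 37 (2012), 1456--1461.

\bibitem{dm} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, \emph{Duke Math. J.} 84 (1996), 497--540.

\bibitem{dz} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, Amer. Math. Soc., 2019.

\bibitem{har} A. Haraux, Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre en temps, \emph{Portugal. Math.} 46 (1989), 245--258.

\bibitem{ha} J. Hartmanis, Computational complexity of one-tape Turing machine computations, \emph{J. ACM} 15 (1968), 325--339.

\bibitem{ho} P. K. Hooper, The undecidability of the Turing machine immortality problem, \emph{J. Symbolic Logic} 31 (1966), 219--234.

\bibitem{ik} M. Ikawa, Decay of solutions of the wave equation in the exterior of several convex bodies, \emph{Ann. Inst. Fourier} 38 (1988), 113--146.

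\bibitem{je} E. Jeandel, Computability of the entropy of one-tape Turing machines, \emph{STACS 2014}, LIPIcs 25, 421--432.

\bibitem{ko} J. Kari and N. Ollinger, Periodicity and immortality in reversible computing, \emph{MFCS 2008}, Lecture Notes in Comput. Sci. 5162, 419--430.

\bibitem{ms} R. B. Melrose and J. Sj\"ostrand, Singularities of boundary value problems I, II, \emph{Comm. Pure Appl. Math.} 31 (1978), 593--617, and 35 (1982), 129--168.

\bibitem{mr} E. Miranda and I. Ramos, Two-dimensional billiards are Turing complete, arXiv:2512.19156.

\bibitem{mo} C. Moore, Unpredictability and undecidability in dynamical systems, \emph{Phys. Rev. Lett.} 64 (1990), 2354--2357.

\bibitem{mrs} C. S. Morawetz, J. V. Ralston and W. A. Strauss, Decay of solutions of the wave equation outside nontrapping obstacles, \emph{Comm. Pure Appl. Math.} 30 (1977), 447--508.

\bibitem{ptt} A. Plakhov, S. Tabachnikov and D. Treschev, Billiard transformations of parallel flows: a periscope theorem, \emph{J. Geom. Phys.} 115 (2017), 157--166.

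\bibitem{ra} J. V. Ralston, Solutions of the wave equation with localized energy, \emph{Comm. Pure Appl. Math.} 22 (1969), 807--823.

\bibitem{rty} J. H. Reif, J. D. Tygar and A. Yoshida, Computability and complexity of ray tracing, \emph{Discrete Comput. Geom.} 11 (1994), 265--287.

\bibitem{ta} A. Tarski, \emph{A Decision Method for Elementary Algebra and Geometry}, University of California Press, 1951.

\bibitem{vac} L. Vacossin, Resolvent estimates in strips for obstacle scattering in 2D and local energy decay for the wave equation, arXiv:2211.17003.

\bibitem{va} B. R. Vainberg, On the short wave asymptotic behaviour of solutions of stationary problems and the asymptotic behaviour as $t\to\infty$ of solutions of non-stationary problems, \emph{Russian Math. Surveys} 30 (1975), no. 2, 1--58.

\bibitem{vo} G. Vodev, Semi-classical resolvent estimates and regions free of resonances, \emph{Math. Nachr.} 287 (2014), 825--835.

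\end{thebibliography}

\end{document}
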